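\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Nil}{\Gamma\backslash G}
\newcommand{\TNil}{\mathbb{T}\times\Gamma\backslash G}

\begin{document}
\title[Invariant tori and M\"obius disjointness]
{A short proof of M\"obius disjointness \\ for Heisenberg skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Liu and Wang proved Sarnak's conjecture for a class of smooth skew products on the
product of a circle and the Heisenberg nilmanifold. We give a short proof of their theorem,
which also removes its zero-mean hypothesis. Every orbit lies on an invariant torus, and on that
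torus the result follows directly from the exponential sum estimate of Matom\"aki,
Radziwi\l\l\ and Tao.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $\mu$ denote the M\"obius function, and let $T$ be a continuous self-map of a compact metric
space $X$. One calls $\mu$ \emph{linearly disjoint} from the flow $(X,T)$ when
\[
\sum_{n\leq N}\mu(n)f(T^nx)=o(N)
\]
for all $f\in C(X)$ and all $x\in X$. Sarnak \cite{Sar} conjectured that this happens whenever
the flow has zero topological entropy.

A much studied test case is the skew product
\begin{equation}\label{1.T2}
(x,y)\mapsto(x+\alpha,\,y+h(x))
\end{equation}
on $\T^2$, where $\T=\R/\Z$. The first result valid for every $\alpha$ is due to Liu and Sarnak
\cite{LS15}, who took $h$ analytic with a lower bound on its Fourier coefficients. Wang
\cite{Wan17} treated all analytic $h$, and Huang, Wang and Ye \cite{HWY19} treated $h\in C^\infty$
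by means of measure complexity. A rigidity criterion of Kanigowski, Lema\'nczyk and
Radziwi\l\l\ \cite{KLR21} then allowed de Faveri \cite{dF22} to reach $h\in C^{1+\varepsilon}$.

Huang, Liu and Wang \cite{HLW21} replaced the fibre in \eqref{1.T2} by a nilmanifold. Write
\[
[x,y,z]=\begin{pmatrix}1&y&z\\0&1&x\\0&0&1\end{pmatrix}.
\]
The Heisenberg group $G$ consists of these matrices with $x,y,z\in\R$, and its lattice $\Gamma$
consists of those with $x,y,z\in\Z$. We shall prove the following.

\begin{THM}\label{MT}
Let $\alpha\in\R$, and let $\varphi,\psi\colon\R\to\R$ be $C^\infty$ functions of period $1$.
Define $T$ on $\TNil$ by
\begin{equation}\label{1.T}
T\colon(t,\Gamma g)\mapsto\big(t+\alpha,\ \Gamma g\,[\varphi(t),\varphi(t),\psi(t)]\big).
\end{equation}
Then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\mu(n)f(T^n(t_0,\Gamma g_0))=0
\]
for every $f\in C(\TNil)$ and every $(t_0,\Gamma g_0)\in\TNil$.
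\end{THM}

With the extra hypothesis $\int_0^1\varphi(t)\,\mathrm{d}t=0$, this is
\cite[Theorem 1.1]{HLW21}. For rational $\alpha$, the proof there uses theta functions on $\Nil$,
a theorem of Hua, and the known case \eqref{1.T2}. For irrational $\alpha$, it sorts the resonances
by continued fractions, bounds covering numbers in a Mal'cev metric, and applies the measure
complexity criterion of \cite{HWY19}.

Our proof needs none of these tools, nor any rigidity criterion. In Section 2 a change of
variables shows that $\TNil$ is a union of invariant tori, which reduces the theorem to a single
exponential sum. In Section 3 one truncation of a Fourier series writes the weight in this sum as a
slowly varying sequence times a superposition of linear phases. In Section 4 we apply the estimate
of Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT15} to each phase. That estimate is purely
arithmetic and already underlies the criterion of \cite{HWY19}. It is our only input beyond
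Dirichlet's approximation theorem and basic Fourier series.

Several ingredients have precedents. The tori are an instance of the classical fact, going back to
Mal'cev, that rational subgroups have closed orbits in a nilmanifold. The correction
$-\varphi^2/2$ in \eqref{2.psi} appears in the formula for $T^n$ in \cite{HLW21}, and the passage to
characters is as in \cite[Corollary 3.2]{HLW21}, where it is applied only to the abelian factor of
$T$. Removing non-resonant frequencies by a coboundary is standard; see \cite{LS15,Wan17}. Wang
\cite{Wan17} brought \cite{MRT15} into this subject, and the idea of setting its power saving
against a sub-polynomial loss comes from \cite{HWY19}. Our contribution is to reduce the whole
flow \eqref{1.T} to tori, and to replace the complexity and rigidity arguments by
Lemma \ref{3.Lem}.

We end with two comments on generalizations. First, Section 2 uses no smoothness. Combined with
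\cite[Theorem 1]{dF22} in place of Sections 3 and 4, it gives Theorem \ref{MT} for
$\varphi,\psi\in C^{1+\varepsilon}$. Second, one may replace $[\varphi,\varphi,\psi]$ in
\eqref{1.T} by $[\varphi_1,\varphi_2,\psi]$. Ma and Wu \cite{MW22} extended the method of
\cite{HLW21} to proportional $\varphi_1,\varphi_2$ of mean zero. Later work of Lau and Ma, which we
know only from the account in \cite{HLM26}, allows more general functions of finite smoothness. The
invariant tori need not exist for such flows, and we make no claim about them.

\medskip
\noindent\textbf{Notations.} As usual $e(x)=e^{2\pi ix}$ and
$\|x\|=\operatorname{dist}(x,\Z)$. The Fourier coefficients of a function $h$ of period $1$ are
$\widehat h(m)$. For real $u$ we put $\binom u2=u(u-1)/2$. Constants implied by $O$ and $\ll$ may
depend on the function $h$ in \eqref{2.a}, unless they are said to be absolute. Any further
dependence is shown by a subscript.

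\section{Invariant tori in $\TNil$}

This section removes the nilmanifold from the problem. The group law is
\[
[x,y,z]\,[x',y',z']=[x+x',\ y+y',\ z+z'+yx'],
\]
so right multiplication by $[\varphi,\varphi,\psi]$ preserves $y-x$. We put coordinates on the
level sets of this quantity. For $c\in\R$ let
\[
g_c(u,v)=\Big[u,\ u+c,\ v+\tbinom u2\Big].
\]
Every element of $G$ has this form for some real $c,u,v$.

\begin{LEM}\label{2.Lem}
The formula $\pi_c(t,u,v)=(t,\Gamma g_c(u,v))$ defines a continuous map $\pi_c\colon\T^3\to\TNil$.
It satisfies
\[
T(\pi_c(t,u,v))=\pi_c\big(t+\alpha,\ u+\varphi(t),\ v+\psi_c(t)\big),
\]
where
\begin{equation}\label{2.psi}
\psi_c=\psi+c\varphi-\tbinom{\varphi}{2}.
\end{equation}
\end{LEM}

\begin{proof}
We use the identity $\binom{u+w}2=\binom u2+uw+\binom w2$. With $w=1$ it gives
$g_c(u+1,v)=[1,1,0]\,g_c(u,v)$. Also $g_c(u,v+1)=[0,0,1]\,g_c(u,v)$. Hence $\pi_c$ is well defined
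and continuous on $\T^3$. With $w=\varphi$ the identity gives
\begin{align*}
g_c(u,v)\,[\varphi,\varphi,\psi]
&=\Big[u+\varphi,\ u+\varphi+c,\ v+\tbinom u2+\psi+(u+c)\varphi\Big]\\
&=g_c(u+\varphi,\ v+\psi_c),
\end{align*}
which is the second assertion.
\end{proof}

\begin{COR}\label{2.Cor}
Each sequence $f(T^n(t_0,\Gamma g_0))$, $n\geq1$, in Theorem \ref{MT} is a uniform limit of finite
linear combinations of sequences
\begin{equation}\label{2.a}
a(n)=e\bigg(\sum_{l=0}^{n-1}h(l\alpha)\bigg),
\end{equation}
with $h\colon\R\to\R$ of class $C^\infty$ and of period $1$.
\end{COR}

\begin{proof}
Write $g_0=g_c(u_0,v_0)$ and $F=f\circ\pi_c\in C(\T^3)$. By Lemma \ref{2.Lem}, the sequence in
question is
\[
F\bigg(t_0+n\alpha,\ u_0+\sum_{l=0}^{n-1}\varphi(t_0+l\alpha),\
v_0+\sum_{l=0}^{n-1}\psi_c(t_0+l\alpha)\bigg).
\]
Approximate $F$ uniformly by trigonometric polynomials. The character $e(\xi_1t+\xi_2u+\xi_3v)$
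contributes a constant multiple of \eqref{2.a}, with
\[
h(t)=\xi_1\alpha+\xi_2\varphi(t_0+t)+\xi_3\psi_c(t_0+t).\qedhere
\]
\end{proof}

\section{Rational approximation and a factorization of $a(n)$}

In the rest of the paper $\alpha$ and $h$ are fixed, and $a(n)$ is given by \eqref{2.a}. We now
split off from $a(n)$ a factor that is almost constant on very long intervals.

\begin{LEM}\label{3.Lem}
For infinitely many positive integers $q$ there is a factorization $a(n)=b(n)s(n)$, with
$|b(n)|=|s(n)|=1$, such that for all $n\geq1$ and $A>0$,
\begin{equation}\label{3.s}
|s(n+1)-s(n)|\ll_A q^{-A},
\end{equation}
and
\begin{equation}\label{3.b}
b(n)=\sum_{k\in\Z}w_k\,e(\theta_kn),\qquad \theta_k\in\R,\qquad \sum_{k\in\Z}|w_k|\ll q.
\end{equation}
\end{LEM}

\begin{proof}
There are infinitely many $q$ for which
\begin{equation}\label{3.gap}
\|m\alpha\|\geq\frac1{2q}\qquad\text{whenever } |m|\leq q/2 \text{ and } m\alpha\notin\Z.
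\end{equation}
Indeed, if $\alpha$ is rational then every large $q$ will do. Otherwise Dirichlet's theorem gives
infinitely many reduced fractions $p/q$ with $|\alpha-p/q|<q^{-2}$, and then
$\|m\alpha\|\geq 1/q-|m|/q^2\geq1/(2q)$ for $0<|m|\leq q/2$.

For such a $q$ put
\[
\beta=\sum_{\substack{|m|\leq q/2\\ m\alpha\in\Z}}\widehat h(m),\qquad
P(t)=\sum_{\substack{|m|\leq q/2\\ m\alpha\notin\Z}}\frac{\widehat h(m)}{e(m\alpha)-1}\,e(mt).
\]
Both are real, as one sees by pairing $m$ with $-m$. Define
\[
b(n)=e\big(n\beta+P(n\alpha)\big),\qquad s(n)=a(n)/b(n).
\]
Then $s(n+1)=s(n)e(r_n)$, where
\[
r_n=h(n\alpha)-\beta-P(n\alpha+\alpha)+P(n\alpha)=\sum_{|m|>q/2}\widehat h(m)e(mn\alpha).
\]
Since $h$ is $C^\infty$, we have $r_n\ll_A q^{-A}$, and \eqref{3.s} follows.

Next expand $e(P(t))=\sum_kw_ke(kt)$ in its Fourier series. This gives the expansion in
\eqref{3.b} with $\theta_k=\beta+k\alpha$. By \eqref{3.gap} and $|e(x)-1|\geq4\|x\|$,
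\[
|P'(t)|\ll q\sum_{m\in\Z}|m\widehat h(m)|\ll q.
\]
Parseval's identity for the derivative of $e(P(t))$ therefore yields
\[
\sum_{k\in\Z}k^2|w_k|^2=\int_0^1|P'(t)|^2\,\mathrm{d}t\ll q^2.
\]
As $|w_0|\leq1$ and $\sum_{k\neq0}k^{-2}<\infty$, the Cauchy--Schwarz inequality gives
$\sum_k|w_k|\ll q$.
\end{proof}

\section{Theorem \ref{MT} for all $\alpha$}

We first state the arithmetic input. It is \cite[Lemma 2.2 and Theorem 2.3]{MRT15}, specialized to
the M\"obius function.

\begin{LEM}\label{4.MRT}
Let $H,W\geq10$ satisfy $(\log H)^5\leq W\leq H^{1/250}$. For every integer $N$ that is
sufficiently large in terms of $H$ and $W$, there is a set $\cS\subset\{1,\dots,N\}$ with
\begin{equation}\label{4.dens}
N-\#\cS\ll\frac{\log W}{\log H}\,N
\end{equation}
such that, for all $\theta\in\R$,
\begin{equation}\label{4.exp}
\frac1H\int_\R\bigg|\sum_{n\in\cS\cap[x,x+H]}\mu(n)e(\theta n)\bigg|\,\mathrm{d}x
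\ll\frac{\log H}{W^{1/4}}\,N.
\end{equation}
Both implied constants are absolute.
\end{LEM}

In the notation of \cite{MRT15}, the set is $\cS_{P_1,Q_1,\sqrt N,N}$ with $P_1=W^{200}$ and
$Q_1=H/W^3$; in particular it does not depend on $\theta$. We have weakened the factor
$(\log H)^{1/4}\log\log H$ there to $\log H$. The remaining hypotheses in \cite{MRT15} are lower
bounds, in terms of $H$ and $W$, for $N$ and for the pretentious distance $M(\mu;N,W)$. They hold
for large $N$, because $M(\mu;N,W)\to\infty$ when $W$ is fixed; see \cite[(1.12)]{MRT15}.

The next statement is also a consequence of \cite[Corollary 1.4]{HWY19}, but we prove it directly.

\begin{PROP}\label{4.Prop}
The sequence \eqref{2.a} satisfies $\sum_{n\leq N}\mu(n)a(n)=o(N)$.
\end{PROP}

\begin{proof}
Fix $B\geq250$. Take $q,b,s$ from Lemma \ref{3.Lem}, and set
\[
W=q^5,\qquad H=W^B.
\]
If $q$ is large in terms of $B$, then Lemma \ref{4.MRT} applies and provides a set $\cS$ for every
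large $N$. Since $|a(n)|=1$, it follows from \eqref{4.dens} that the integers $n\notin\cS$
contribute at most $CN/B$ to our sum, with $C$ absolute.

Write $\cS_x=\cS\cap[x,x+H]$. Each $n\in\cS$ belongs to $\cS_x$ for a set of $x$ of measure $H$, so
\[
\sum_{n\in\cS}\mu(n)a(n)=\frac1H\int_\R\ \sum_{n\in\cS_x}\mu(n)b(n)s(n)\,\mathrm{d}x.
\]
By \eqref{3.s} with $A=5B+1$, any two values of $s$ on $\cS_x$ differ by $O_B(Hq^{-A})=O_B(1/q)$.
We may therefore replace $s$ on each nonempty $\cS_x$ by one of these values, which has modulus
$1$, at a total cost of $O_B(N/q)$. Inserting \eqref{3.b} and then \eqref{4.exp}, we obtain
\begin{align*}
\bigg|\sum_{n\in\cS}\mu(n)a(n)\bigg|
&\leq\sum_{k\in\Z}\frac{|w_k|}H\int_\R\bigg|\sum_{n\in\cS_x}\mu(n)e(\theta_kn)\bigg|\,\mathrm{d}x
+O_B\Big(\frac Nq\Big)\\
&\ll_B q\cdot\frac{\log q}{q^{5/4}}\,N+\frac Nq.
\end{align*}
Consequently
\[
\limsup_{N\to\infty}\frac1N\bigg|\sum_{n\leq N}\mu(n)a(n)\bigg|
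\leq\frac CB+O_B\Big(\frac{\log q}{q^{1/4}}\Big).
\]
The left side depends on neither $q$ nor $B$. Let $q\to\infty$ through the integers of
Lemma \ref{3.Lem}, and then let $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
The bounded sequences $d(n)$ with $\sum_{n\leq N}\mu(n)d(n)=o(N)$ form a vector space that is
closed under uniform limits. By Proposition \ref{4.Prop} it contains every sequence \eqref{2.a}.
By Corollary \ref{2.Cor} it therefore contains $f(T^n(t_0,\Gamma g_0))$.
\end{proof}

\end{document}
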